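\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\scrE}{\mathcal{E}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrM}{\mathcal{M}}
\newcommand{\scrP}{\mathcal{P}}
\newcommand{\scrR}{\mathcal{R}}
\newcommand{\scrS}{\mathcal{S}}
\newcommand{\deGa}{\delta_{\Gamma}}
\newcommand{\rad}{\mathsf{r}}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
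\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,d}

\title[The Dirichlet series of a circle packing]
{A short continuation of the Dirichlet series of a Kleinian circle packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal{P}$ be a bounded Kleinian circle packing, and let
$Z_{\mathcal{P}}(s)$ be the sum of the $s$-th powers of its radii. Edwards
recently continued $Z_{\mathcal{P}}$ to $\operatorname{Re}s>1$, bounded it on
vertical lines, and deduced a circle count with the Lax--Phillips error
exponent. We give a short proof of his theorem, with a single pointwise
estimate that implies both his pointwise and his mean-square bound.

The half-spaces lying over the disks of $\mathcal{P}$ are disjoint, so a
Poincar\'e series supported on them has an explicit $L^2$ norm. We apply the
resolvent of the Laplace operator to such a series, and recover
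$Z_{\mathcal{P}}$ from the result by a mean value formula. The only spectral
estimate needed is the norm of the resolvent of a self-adjoint operator.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\scrP$ is a bounded Kleinian circle packing with symmetry group
$\Gamma$, as in \cite{Edwards}. Thus $\Gamma<\PSL(2,\CC)$ is a geometrically
finite Kleinian group, and $\scrP$ is an infinite family of circles
$C\subset\widehat{\CC}$, each bounding a chosen open disk $D_C$, such that
\begin{enumerate}[(1)]
\item no two of the disks meet, and together they are dense in $\widehat{\CC}$;
\item their union is the domain of discontinuity $\Omega(\Gamma)$;
\item one of them, whose boundary we call $C_\infty$, contains $\infty$.
\end{enumerate}

Write $\rad(C)$ for the Euclidean radius of $C$, and $N_{\scrP}(T)$ for the
number of $C\in\scrP$ with $\rad(C)\ge T^{-1}$. The growth of $N_{\scrP}$ is
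governed by
\begin{equation}
  \label{eq:zeta}
  Z_{\scrP}(s)=\sum_{C\in\scrP}\rad(C)^s
  =s\int_0^\infty N_{\scrP}(T)T^{-s-1}\dd T .
\end{equation}
This converges absolutely for $\Ree s\ge2$, since the disks enclosed by
$C_\infty$ have finite total area.

We work in the upper half-space $\HH^3$, with points $p=z+rj$, $z=x+iy$, and
volume measure $d\vol=r^{-3}dx\,dy\,dr$. The Euclidean norm of $p$ is $|p|$.
Let $\Pi_C$ be the hyperbolic plane over $C$, let $H_C$ be the open half-space
between $\Pi_C$ and $D_C$, and let $\Gamma_C$ be the stabilizer of $D_C$.
Functions on $\scrM=\Gamma\backslash\HH^3$ are regarded as $\Gamma$-invariant
functions on $\HH^3$. We write $\scrL=-\Delta$ for the self-adjoint Laplace
operator on $L^2(\scrM)$, and put
\[
  w=s-1,\qquad \lambda_s=s(2-s)=1-w^2,\qquad
  \scrR(s)=(\scrL-\lambda_s)^{-1}.
\]
We use two classical facts about $\Gamma$.
\begin{enumerate}[(A)]
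\item (Ahlfors \cite{Ahlfors}.) The circles form finitely many
  $\Gamma$-orbits. If $C_1,\ldots,C_n$ represent them, the surface
  $\scrS=\bigsqcup_i\Gamma_{C_i}\backslash\Pi_{C_i}$ has finite hyperbolic
  area.
\item (Lax--Phillips \cite{LaxPhillips}, Sullivan
  \cite{Sullivan,SullivanPositivity}.) The spectrum of $\scrL$ below $1$
  consists of eigenvalues $\lambda_{s_0}$, where $s_0$ runs over a finite set
  $\scrE\subset(1,2)$. The largest element of $\scrE$ is the critical exponent
  $\deGa$, which exceeds $1$ by \cite[Proposition~2]{DOP}. The eigenspace of
  $\lambda_{\deGa}$ is spanned by a positive unit vector $\phi_0$.
\end{enumerate}

Let $d_{\scrE}(s)=\min_{s_0\in\scrE}|s-s_0|$ and
$\varepsilon_0=\frac12(\min\scrE-1)$. Implied constants depend only on $\scrP$
and $\Gamma$.

\begin{thm}
\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item The series $Z_{\scrP}$ extends meromorphically to $\Ree s>1$. It is
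  holomorphic off $\scrE$, has at most a simple pole at each point of $\scrE$,
  and has positive residue at $\deGa$.
\item If $s=\sigma+it\notin\scrE$ and $1<\sigma\le2$, then
\begin{equation}
  \label{eq:main}
  |Z_{\scrP}(s)|\ll|s|\left(\frac1{\sqrt{\sigma-1}}
  +\frac1{d_{\scrE}(s)}\right).
\end{equation}
In particular, for $1<\sigma\le2$, $|t|\ge1$ and
$0<\varepsilon\le\varepsilon_0$,
\begin{equation}
  \label{eq:edwards}
  |Z_{\scrP}(\sigma+it)|\ll\frac{|t|}{\sigma-1},\qquad
  \sup_{u\in\RR}\int_u^{u+1}
  \frac{|Z_{\scrP}(1+\varepsilon+i\tau)|^2}{1+\tau^2}\dd\tau
  \ll\frac1\varepsilon .
\end{equation}
\end{enumerate}
\end{thm}

Part \textit{(i)} and the bounds \eqref{eq:edwards} make up the main theorem of
Edwards \cite[Theorem~1.5]{Edwards}. The bound \eqref{eq:main} is stronger, and
appears to be new. His counting formulas \cite[Corollary~1.7]{Edwards} follow
by the usual contour shift.

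\begin{cor}
\label{cor:count}
Let $c_{s_0}=s_0^{-1}\Res_{s=s_0}Z_{\scrP}(s)$ and
$E(T)=N_{\scrP}(T)-\sum_{s_0\in\scrE}c_{s_0}T^{s_0}$. For $T,X\ge2$,
\begin{gather*}
  E(T)\ll T^{(\deGa+1)/2}(\log T)^{1/4},\\
  \Bigl(\frac1X\int_X^{2X}|E(T)|^2\dd T\Bigr)^{1/2}
  \ll X^{(\deGa+2)/3}(\log X)^{1/3}.
\end{gather*}
\end{cor}

\begin{rmk}
Edwards writes $Z_{\scrP}$ as the integral of an Eisenstein series over
$\scrS$. Integration over $\scrS$ is unbounded on $L^2(\scrM)$. He controls it
with a Sobolev trace inequality, and then estimates its spectral measure in
short intervals using the wave kernel and a pre-trace formula. We replace
$\scrS$ by an explicit $L^2$ function $f_a$ on the funnels
$\scrS\times(0,\infty)$, and these steps disappear. We obtain a formula for
$Z_{\scrP}(s)$, namely \eqref{eq:identity}, which holds for every $a$ with
$\Ree a>0$. The choice $a=1$ gives \textit{(i)}, and the choice
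$a=\overline{s}-1$ gives \textit{(ii)}. Torsion, cusps and multiple orbits of
circles need no separate treatment.
\end{rmk}

\begin{rmk}
\leavevmode
\begin{enumerate}[(1)]
\item For Apollonian packings, the exponent of growth of $N_{\scrP}$ was found
  by Boyd \cite{Boyd}, and its asymptotic by Kontorovich and Oh
  \cite{KontorovichOh}. Oh and Shah \cite{OhShah} treated general Kleinian
  groups. Power savings were obtained in
  \cite{LeeOh,Vinogradov,Pan,KontorovichLutsko}, and Pollicott
  \cite{Pollicott} approached the Apollonian count through $Z_{\scrP}$ and
  transfer operators.
\item Our proof is modelled on the treatment of the Kloosterman zeta function
  by Selberg \cite{Selberg} and by Goldfeld and Sarnak \cite{GoldfeldSarnak},
  who continue and bound a Dirichlet series by applying the resolvent to a
  Poincar\'e series. The choice $a=\overline{s}-1$ is a variant of the familiar
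  device of bounding the constant term of an Eisenstein series by the norm of
  its truncation.
\item Sums of functions of the distance to a family of planes occur in
  Laaksonen \cite{Laaksonen} and in \cite[Section~3]{Edwards}. The latter has
  the normalization by $\cosh\rho$ and the change of variables that we use in
  Lemma~\ref{lem:resolvent}. Lemma~\ref{lem:mean} is an exterior form of
  Weinstein's mean value theorem \cite{Weinstein}. A weight of the same shape
  appears, for $s=\deGa$, in the residue computation of
  \cite[Section~4]{Edwards}. We use no result of \cite{Edwards}.
\end{enumerate}
\end{rmk}

\textbf{Organization:} Section~\ref{sec:poincare} defines $f_a$ and computes
$\scrR(s)f_a$, and Section~\ref{sec:mean} contains the mean value formula. The
two parts of Theorem~\ref{thm:main} are deduced in
Sections~\ref{sec:continuation} and~\ref{sec:bounds}. For completeness, the
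appendix derives Corollary~\ref{cor:count}.

\medskip
\textbf{Declaration of LLM use:} This paper was written by the language model
Claude.

\section{The Poincar\'e series}
\label{sec:poincare}

In this section we construct $f_a$ and apply the resolvent to it. Let
$\rho_C(p)$ be the signed distance from $p$ to $\Pi_C$, taken positive on
$H_C$. In the hyperboloid model, the point at signed distance $\rho$ over
$q\in\Pi_C$ is $q_\rho=q\cosh\rho+\nu\sinh\rho$, where $\nu$ is the unit normal
to $\Pi_C$. Hence
\begin{equation}
  \label{eq:distance}
  \cosh\dist(q_\rho,q'_\tau)
  =\cosh\rho\cosh\tau\cosh\dist(q,q')-\sinh\rho\sinh\tau ,
\end{equation}
and the metric is $d\rho^2+\cosh^2\rho\,ds_{\Pi_C}^2$. Writing $dS$ for area on
$\Pi_C$, we get
\begin{equation}
  \label{eq:normal}
  d\vol=\cosh^2\rho\dd\rho\dd S(q),\qquad
  \scrL\,\frac{g(\rho)}{\cosh\rho}=\frac{g(\rho)-g''(\rho)}{\cosh\rho}.
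\end{equation}

The half-spaces $H_C$ are pairwise disjoint, because the disks are. For
$\Ree a>0$ we may therefore define
\[
  f_a=\frac{e^{-a\rho_C}}{\cosh\rho_C}\quad\text{on }H_C\ \ (C\in\scrP),
  \qquad f_a=0\quad\text{elsewhere}.
\]
This function is $\Gamma$-invariant, and $|f_a|\le1$. The quotient of
$\bigsqcup_CH_C$ by $\Gamma$ is $\scrS\times(0,\infty)$, so (A) and
\eqref{eq:normal} give
\begin{equation}
  \label{eq:norm}
  \norm{f_a}_2^2=\area(\scrS)\int_0^\infty|e^{-a\rho}|^2\dd\rho
  =\frac{\area(\scrS)}{2\Ree a}<\infty .
\end{equation}

For $\Ree w>0$ and $C\in\scrP$, define a function on $\HH^3$, depending on $s$
and $a$, by
\[
  u_C=\frac{w+a}{\cosh\rho_C}\int_0^\infty e^{-w|\rho_C-\tau|-a\tau}\dd\tau .
\]
It is holomorphic in $s$, and the definition shows at once that
\begin{equation}
  \label{eq:uC}
  |u_C|\le\frac{|w+a|}{\Ree a}\quad\text{on }\HH^3,\qquad
  u_C=\frac{e^{w\rho_C}}{\cosh\rho_C}\quad\text{outside }H_C .
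\end{equation}

We recall the classical formula for the resolvent \cite[Chapter~4]{EGM}. For
real $s>2$ and $f\in L^2(\scrM)$,
\begin{equation}
  \label{eq:green}
  \scrR(s)f(p)=\int_{\HH^3}G_s(p,p')f(p')\dd\vol(p'),\qquad
  G_s=\frac{e^{-w\dist}}{4\pi\sinh\dist}.
\end{equation}
(The positive symmetric kernel $G_s(p,\cdot)$ has total mass $1/(w^2-1)$, so
the integral operator is bounded on $L^2(\scrM)$ by Schur's test. By Green's
formula it inverts $\scrL-\lambda_s$ on the core $C_c^\infty(\scrM)$.)

\begin{lem}
\label{lem:resolvent}
For real $s>2$ and $\Ree a>0$, the sum $\sum_C|u_C|$ is bounded on $\HH^3$, and
\[
  2w(w+a)\,\scrR(s)f_a=\sum_{C\in\scrP}u_C .
\]
\end{lem}

\begin{proof}
Fix $C$ and $p=q_\rho$. Let $v=\dist(q,q')$ and $\varrho=\dist(q_\rho,q'_\tau)$.
For fixed $\tau$, \eqref{eq:distance} gives
$\sinh\varrho\dd\varrho=\cosh\rho\cosh\tau\sinh v\dd v$, and
$\varrho=|\rho-\tau|$ at $v=0$. In polar coordinates about $q$, therefore,
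\[
  \int_{\Pi_C}G_s(p,q'_\tau)\dd S(q')
  =\int_0^\infty\frac{e^{-w\varrho}}{2\sinh\varrho}\sinh v\dd v
  =\frac{e^{-w|\rho-\tau|}}{2w\cosh\rho\cosh\tau}.
\]
Multiplying by $e^{-a\tau}\cosh\tau$ and integrating over $\tau>0$, we find
\[
  2w(w+a)\int_{H_C}G_s(p,p')f_a(p')\dd\vol(p')=u_C(p).
\]
Now sum over $C$ and use \eqref{eq:green}. Since $|f_a|\le1$ and the $H_C$ are
disjoint, $\sum_C|u_C|\le2w|w+a|/(w^2-1)$.
\end{proof}

\section{The mean value formula}
\label{sec:mean}

We now read off $\rad(C)^s$ from $u_C$, by an average that does not depend on
$C$. Fix $R$ with $C_\infty\subset\{|z|<R\}$, and let
\[
  B=\{p\in\HH^3:R^2<|p|^2<R^2+1\},\qquad
  \ell_s(u)=\frac s\pi\int_Bu\,r^{s+2}\dd\vol .
\]
The closure of $B$ is a compact subset of $\HH^3\cup\Omega(\Gamma)$, on which
$\Gamma$ acts properly discontinuously. So $B$ meets only finitely many of its
translates, and $\int_B|u|^2\dd\vol\ll\norm{u}_2^2$ for $u\in L^2(\scrM)$. For
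$\Ree s>0$, the weight $r^{s+2}$ depends holomorphically on $s$ as an element
of both $L^1(B,d\vol)$ and $L^2(B,d\vol)$. Thus $\ell_s$ is a holomorphic family
of bounded functionals, on $L^2(\scrM)$ and also on $L^\infty(B)$. For
$1\le\Ree s\le2$ we have, respectively,
\begin{equation}
  \label{eq:ell}
  |\ell_s(u)|\ll|s|\,\norm{u}_2,\qquad |\ell_s(u)|\ll|s|\sup_B|u| .
\end{equation}

\begin{lem}
\label{lem:mean}
If $s>2$ is real and $C\ne C_\infty$, then $\ell_s(u_C)=\rad(C)^s$.
\end{lem}

\begin{proof}
Let $C$ have centre $c$ and radius $\rad$. The distance to the hemisphere
$\Pi_C$ is given by
\[
  r\sinh\rho_C=-Q,\qquad Q=\frac{|p-c|^2-\rad^2}{2\rad}.
\]
On the region $|p|\ge R$ we have $Q>0$. There, by \eqref{eq:uC}, $u_C=r^sV$ with
\[
  V=\bigl(Q+\sqrt{Q^2+r^2}\bigr)^{1-s}(Q^2+r^2)^{-1/2}.
\]
So $V$ is smooth up to $r=0$, and $|p|^{2s}V\to2\rad^s$ uniformly as
$|p|\to\infty$. By \eqref{eq:normal} and \eqref{eq:uC}, $r^sV$ is annihilated
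by $\scrL-\lambda_s$. Since $\scrL=-r^2\Delta_{\mathrm{Eucl}}+r\partial_r$,
this says that
\[
  \operatorname{div}(r^{2s-1}\nabla V)=0,
\]
with the Euclidean divergence and gradient. For $\xi\ge R$, let
\[
  m(\xi)=\int_{S^2_+}V(\xi\omega)\,\omega_3^{2s-1}\dd\omega,
\]
where $S^2_+$ is the upper unit hemisphere with its Euclidean area measure. The
field $r^{2s-1}\nabla V$ vanishes on $r=0$, and its flux through the hemisphere
$|p|=\xi$ is $\xi^{2s+1}m'(\xi)$. By the divergence theorem this flux is
constant, so $m(\xi)=\alpha+\beta\xi^{-2s}$. Letting $\xi\to\infty$ gives
$\alpha=0$ and
\[
  \beta=2\rad^s\int_{S^2_+}\omega_3^{2s-1}\dd\omega=\frac{2\pi}s\,\rad^s .
\]
Therefore
\[
  \ell_s(u_C)=\frac s\pi\int_R^{\sqrt{R^2+1}}\xi^{2s+1}m(\xi)\dd\xi
  =2\rad^s\int_R^{\sqrt{R^2+1}}\xi\dd\xi=\rad^s.\qedhere
\]
\end{proof}

\section{Meromorphic continuation}
\label{sec:continuation}

If $\Ree s>1$, then $\lambda_s\notin[1,\infty)$. By (B) and the spectral
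theorem, $\scrR(s)$ is thus holomorphic in this half-plane away from $\scrE$.
Since
\begin{equation}
  \label{eq:factor}
  \lambda_{s_0}-\lambda_s=(s-s_0)(w+s_0-1),
\end{equation}
it has a simple pole at each $s_0\in\scrE$, with residue $P_{s_0}/(2s_0-2)$.
Here $P_{s_0}$ is the orthogonal projection to the eigenspace of
$\lambda_{s_0}$.

\begin{prop}
\label{prop:identity}
The function $Z_{\scrP}$ extends meromorphically to $\Ree s>1$. For all
$s\notin\scrE$ in this half-plane and all $a$ with $\Ree a>0$,
\begin{equation}
  \label{eq:identity}
  Z_{\scrP}(s)=2w(w+a)\,\ell_s\bigl(\scrR(s)f_a\bigr)
  +\rad(C_\infty)^s-\ell_s(u_{C_\infty}).
\end{equation}
The last two terms are holomorphic in $\Ree s>1$.
\end{prop}

\begin{proof}
Fix $a$. For real $s>2$, apply $\ell_s$ to the identity in
Lemma~\ref{lem:resolvent}. We may do so term by term, as $\sum_C|u_C|$ is
bounded. By Lemma~\ref{lem:mean}, the circles other than $C_\infty$ contribute
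$Z_{\scrP}(s)-\rad(C_\infty)^s$, which proves \eqref{eq:identity} for these
$s$. On the right of \eqref{eq:identity}, the first term is meromorphic in
$\Ree s>1$, with poles only in $\scrE$. The last is holomorphic there, because
$u_{C_\infty}$ is holomorphic in $s$ and satisfies the bound in \eqref{eq:uC}.
The identity theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textit{(i)}]
Take $a=1$ in \eqref{eq:identity}. The poles are those of $\scrR(s)$ at worst,
and
\[
  \Res_{s=s_0}Z_{\scrP}(s)=s_0\,\ell_{s_0}(P_{s_0}f_1),\qquad s_0\in\scrE .
\]
At $s_0=\deGa$ this equals
$\deGa\langle f_1,\phi_0\rangle\,\ell_{\deGa}(\phi_0)$. It is positive, because
$\phi_0>0$, while $f_1$ and the weight in $\ell_{\deGa}$ are non-negative and
not zero.
\end{proof}

\section{Bounds on vertical lines}
\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textit{(ii)}]
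Let $w=\varepsilon+it$ with $0<\varepsilon\le1$. For $\lambda=1+\tau^2$ with
$\tau$ real,
\[
  |\lambda-\lambda_s|=|w+i\tau|\,|w-i\tau|\ge\varepsilon|w|,
\]
since both factors are at least $\varepsilon$ and the larger is at least $|w|$.
For $s_0\in\scrE$, \eqref{eq:factor} gives
$|\lambda_{s_0}-\lambda_s|\ge d_{\scrE}(s)|w|$. As $\scrL$ is self-adjoint, it
follows that
\[
  |w|\,\norm{\scrR(s)}\le\varepsilon^{-1}+d_{\scrE}(s)^{-1}.
\]

Now take $a=\overline w$ in \eqref{eq:identity}. Then $w+a=2\varepsilon$, and
\eqref{eq:norm} and \eqref{eq:uC} give $\norm{f_a}_2\ll\varepsilon^{-1/2}$ and
$|u_{C_\infty}|\le2$. By \eqref{eq:ell},
\[
  |Z_{\scrP}(s)|\ll
  \varepsilon\cdot|s|\cdot\bigl(\varepsilon^{-1}+d_{\scrE}(s)^{-1}\bigr)
  \cdot\varepsilon^{-1/2}+|s|,
\]
which proves \eqref{eq:main}.

If $|t|\ge1$ or $\varepsilon\le\varepsilon_0$, then
$d_{\scrE}(s)\ge\varepsilon_0$, and \eqref{eq:main} becomes
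\begin{equation}
  \label{eq:pointwise}
  |Z_{\scrP}(1+\varepsilon+it)|^2\ll\frac{1+t^2}{\varepsilon}.
\end{equation}
Both bounds in \eqref{eq:edwards} follow.
\end{proof}

\appendix
\section{The contour shift}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We may assume that $T$ and $X$ are large. For $0<\eta\le1$, let $N_\eta(T)$ be
the mean of $N_{\scrP}(Te^{x+y})$ over $x,y\in[-\eta,\eta]$. By monotonicity,
\[
  N_\eta(Te^{-2\eta})\le N_{\scrP}(T)\le N_\eta(Te^{2\eta}).
\]
By \eqref{eq:zeta}, the Mellin transform of $N_\eta$ on $\Ree s=2$ is
$Z_{\scrP}(s)K(\eta s)/s$, where $K(\zeta)=(\sinh\zeta/\zeta)^2$. For
$1\le\Ree s\le2$ we have $|K(\eta s)|\ll\min\{1,(\eta t)^{-2}\}$. So by
\eqref{eq:pointwise} we may apply Mellin inversion and move the contour to
$\Ree s=1+\varepsilon$, where $0<\varepsilon\le\varepsilon_0$. This gives
\begin{gather*}
  N_\eta(T)=\sum_{s_0\in\scrE}c_{s_0}K(\eta s_0)T^{s_0}+I(T),\\
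  I(T)=\frac1{2\pi i}\int_{1+\varepsilon+i\RR}
  Z_{\scrP}(s)K(\eta s)T^s\frac{ds}s .
\end{gather*}
As $K(\eta s_0)=1+O(\eta^2)$, we obtain
\[
  |E(T)|\ll\eta T^{\deGa}+|I(Te^{2\eta})|+|I(Te^{-2\eta})| .
\]
From \eqref{eq:pointwise}, directly and through Plancherel's theorem,
\[
  |I(T)|\ll\frac{T^{1+\varepsilon}}{\varepsilon^{1/2}\eta},\qquad
  \int_0^\infty|I(T)|^2T^{-3-2\varepsilon}\dd T\ll\frac1{\varepsilon\eta}.
\]
The first estimate of the corollary follows from the first of these, with
$\varepsilon=1/\log T$ and $\eta=T^{(1-\deGa)/2}(\log T)^{1/4}$. By the second,
the root mean square of $E$ on $[X,2X]$ is
$O\bigl(\eta X^{\deGa}+X^{1+\varepsilon}(\varepsilon\eta)^{-1/2}\bigr)$. We
conclude by taking $\varepsilon=1/\log X$ and
$\eta=X^{2(1-\deGa)/3}(\log X)^{1/3}$.
\end{proof}

\end{document}
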